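\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\CR}{CR}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\wid}{wd}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}

\title[Critical first-passage percolation in arbitrary domains]{Critical first-passage percolation in arbitrary simply connected domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study critical Bernoulli first-passage percolation on the triangular lattice. Let $T$ be the passage time between two boundary arcs of an arbitrary simply connected lattice domain, $L$ the extremal distance between the arcs, and $w$ the width of the narrowest bottleneck between them. We show that
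\[ET=\frac{\sqrt3}{2}L+O(1+Lw^{-\beta}),\qquad \Var(T)=\Big(2\sqrt3-\frac9\pi\Big)L+O(1+Lw^{-\beta}),\]
where $\beta>0$ and the implied constants are universal. We also determine the logarithmic moment generating function on the whole real line and prove a Berry--Esseen bound that is uniform in the domain. A finer form of the error term is bounded for the half-disk. This sharpens a theorem of Jiang and Yao and proves their conjecture on the central limit theorem. Further consequences are exact constants for thin wedges, and for almost every boundary point, with respect to harmonic measure, of any bounded simply connected domain.
\end{abstract}
\maketitle

\section{Introduction}
In critical first-passage percolation (FPP), the sites or edges of passage time zero are exactly at the percolation threshold. Kesten and Zhang \cite{KZ97} proved a central limit theorem for this model in the plane. For Bernoulli weights on the triangular lattice, Yao \cite{Yao18} found the leading constants of the mean and the variance when the starting point is the center of a disk, and Damron, Hanson and Lam \cite{DHL19} extended this to general weights. Jiang and Yao \cite{JY19} treated a starting point on the boundary. For the passage time $c_n^+$ from the center of a discrete half-disk of radius $n$ to its half-circular boundary, they proved
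\begin{equation}\label{eqJY}
\frac{c_n^+}{\log n}\to\mu\ \text{a.s.},\qquad \frac{Ec_n^+}{\log n}\to\mu:=\frac{\sqrt3}{2\pi},\qquad \frac{\Var(c_n^+)}{\log n}\to\sigma^2:=\frac{2\sqrt3}{\pi}-\frac{9}{\pi^2}.
\end{equation}
They deduced limit theorems for sectors and for boundary points with one-sided tangents. In all these results the domain looks like a fixed cone on most scales. We prove a version of \eqref{eqJY} for every simply connected domain, with an error term that is uniform in the domain and is bounded for the half-disk.

Informally, picture a corridor paved with hexagons, half of which charge a unit toll. The corridor may widen, narrow or spiral, and its walls may be fractal. We show that the cheapest way through costs about $\sqrt3/2$ times the electrical resistance of the corridor, provided that little of this resistance comes from places only a few hexagons wide.

We identify each site of the triangular lattice $\mathbb Z+e^{i\pi/3}\mathbb Z$ with the closed hexagon of the dual lattice centered at it. The hexagons $H$ receive independent weights $t(H)$, equal to $0$ (\textbf{blue}) or $1$ (\textbf{yellow}) with probability $1/2$. A \textbf{path} is a sequence of distinct hexagons, each adjacent to the next, and its \textbf{passage time} is the sum of their weights. It \textbf{joins} two sets if its first hexagon meets one and its last hexagon meets the other.

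A \textbf{lattice domain} $D$ is a simply connected domain that is the interior of a finite union of hexagons. Its boundary is a Jordan curve. A point of $\partial D$ is \textbf{regular} if it lies on only one hexagon of $D$. A \textbf{quad} $Q=(D;A,B)$ is a lattice domain with two disjoint closed boundary arcs $A$ and $B$. To exclude degenerate markings, we require that these arcs have regular endpoints and length at least $1/10$; the middle third of an edge is allowed. Let
\[T(Q):=\text{the least passage time of a path in $D$ joining $A$ and $B$}.\]

Let $\HH$ be the upper half-plane. There are a unique number $\ell>0$ and a unique conformal map $\varphi:\HH\to D$ such that
\[\varphi([-1,1])=A,\qquad \varphi(\{x\in\RR:|x|\ge e^{\ell}\}\cup\{\infty\})=B.\]
The \textbf{sides} of $Q$ are $S^-=\varphi([-e^\ell,-1])$ and $S^+=\varphi([1,e^\ell])$. The \textbf{axis} of $Q$ is the hyperbolic geodesic $\varphi(ie^s)$, $0\le s\le\ell$. Writing $\CR(D,z)$ for the conformal radius, we measure the local width of $Q$ by
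\[r(s):=\CR(D,\varphi(ie^s)).\]
Finally, put
\[\Lambda(\lambda):=\frac1{24}-\frac{3}{2\pi^2}\arccos^2\Big(\frac{\sqrt3}{2}e^{\lambda}\Big),\]
where $\arccos^2u=-\operatorname{arccosh}^2u$ for $u>1$. This function is analytic on $\RR$, and $\Lambda(0)=0$, $\Lambda'(0)=\mu$, $\Lambda''(0)=\sigma^2$. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{thmmain}
There are universal constants $\beta>0$ and $C<\infty$ such that the following holds for every quad $Q$, with $T=T(Q)$ and
\[\cE:=1+\int_0^{\ell}(1+r(s))^{-\beta}\,ds.\]
\begin{enumerate}[(i)]
\item $|ET-\mu\ell|\le C\cE$ and $|\Var(T)-\sigma^2\ell|\le C\cE$. The $k$th cumulant of $T$ differs from $\Lambda^{(k)}(0)\ell$ by at most $C_k\cE$, where $C_k$ depends only on $k$.
\item For every $\lambda\in\RR$, with $C(\lambda)$ depending only on $\lambda$,
\[\big|\log Ee^{\lambda T}-\Lambda(\lambda)\ell\big|\le C(\lambda)\cE.\]
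\item For every $y\in\RR$,
\begin{align*}
\big|P\big(T\le ET+y\sqrt{\Var(T)}\big)-\Phi(y)\big|&\le C/\sqrt\ell,\\
\big|P\big(T\le\mu\ell+y\sigma\sqrt\ell\big)-\Phi(y)\big|&\le C\cE/\sqrt\ell.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}\label{remL}
Let $L$ be the extremal distance between $A$ and $B$ in $D$. The classical bounds for the Gr\"otzsch modulus give $0\le\pi L-\ell\le\log4$. Let $\wid(Q)$ be the infimum of the diameters of curves in $\overline D$ joining the two sides. We will see in Section \ref{secpre} that $\cE\le C(1+L\wid(Q)^{-\beta})$, which gives the estimates in the abstract. The coefficient $\sqrt3/2$ is the universal conductivity predicted by Cardy \cite{Car00}; see Hongler and Smirnov \cite{HS11} for the mean number of crossing clusters in the scaling limit of a fixed domain. If $\ell\to\infty$ and $\cE=o(\ell)$, then (ii) and the G\"artner--Ellis theorem give a large deviation principle for $T/\ell$ whose rate function is the Legendre transform of $\Lambda$.
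\end{remark}

For the half-disk we have $\ell=\log n+O(1)$ and $\cE=O(1)$.

\begin{corollary}\label{cormain}
As $n\to\infty$,
\[Ec_n^+=\mu\log n+O(1),\quad \Var(c_n^+)=\sigma^2\log n+O(1),\quad Ee^{\lambda c_n^+}\asymp n^{\Lambda(\lambda)}\ \text{ for each }\lambda\in\RR,\]
and
\[\sup_y\big|P\big(c_n^+\le\mu\log n+y\sigma\sqrt{\log n}\big)-\Phi(y)\big|=O\big((\log n)^{-1/2}\big).\]
\end{corollary}

In particular, the central limit theorem holds with centering $\mu\log n$, as conjectured in Remark 2 of \cite{JY19}. The limiting value $\Lambda(-\infty)=-1/3$ corresponds to the half-plane one-arm probability, whose sharp asymptotics are due to Du, Gao, Li and Zhuang \cite{DGLZ22}.

Next, let $\Omega$ be any bounded simply connected domain, and let $\gamma:\RR\to\Omega$ be a unit speed hyperbolic geodesic (curvature $-1$) from a prime end $a$ to a prime end $b$. Put $d(t)=\dist(\gamma(t),\partial\Omega)$ and, when the limits exist,
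\[\Theta(a):=\lim_{t\to-\infty}\frac{\pi\log(1/d(t))}{|t|},\qquad\Theta(b):=\lim_{t\to\infty}\frac{\pi\log(1/d(t))}{t}.\]
Each limit depends only on its prime end. At a corner, $\Theta$ is the opening angle \cite[Chapter 3]{Pom92}. By Makarov's theorem \cite{Mak85}, a conformal map $f$ of the unit disk satisfies $\log|f'(u\zeta)|=o(\log\frac1{1-u})$ as $u\uparrow1$, for almost every $\zeta$ on the circle. Hence $\Theta=\pi$ at almost every prime end with respect to harmonic measure.

Take the interior of the union of all hexagons of mesh $\delta$ contained in $\Omega$, and let $\Omega_\delta$ be its component containing $\gamma(0)$. Let $[t_-,t_+]$ be the largest interval around $0$ on which $d(t)\ge10\delta$. Let $a_\delta$ and $b_\delta$ be hexagons of $\Omega_\delta$ containing points of $\partial\Omega_\delta$ nearest to $\gamma(t_-)$ and $\gamma(t_+)$, respectively. Denote by $T_\delta$ the first-passage time between them in $\Omega_\delta$.

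\begin{proposition}\label{propbb}
Suppose that $\Theta(a)$ and $\Theta(b)$ exist and are positive, and put
\[\ell_\delta=\Big(\frac{\pi}{\Theta(a)}+\frac{\pi}{\Theta(b)}\Big)\log\frac1\delta.\]
Then, as $\delta\downarrow0$, for each $\lambda\in\RR$,
\[ET_\delta=\mu\ell_\delta+o(\ell_\delta),\quad\Var(T_\delta)=\sigma^2\ell_\delta+o(\ell_\delta),\quad\log Ee^{\lambda T_\delta}=\Lambda(\lambda)\ell_\delta+o(\ell_\delta).\]
In particular, in every $\Omega$ this holds with $\ell_\delta=2\log(1/\delta)$ for almost every pair $(a,b)$ with respect to harmonic measure. If $d(t)\asymp e^{-\Theta|t|/\pi}$ at each end, as is the case at Dini-smooth corners, the errors are $O(1)$.
\end{proposition}

Thus the half-plane constants govern typical boundary points of every domain, however rough. For a Jordan domain with corners at $a$ and $b$, approximated from outside, the limit of the mean is Proposition 1 of \cite{JY19}.

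Our second application is to thin wedges. Let $\omega:[0,\infty)\to[0,\infty)$ be nondecreasing and $C^1$, with $\omega(x)\to\infty$ and $\omega'(x)\to0$. Let $T_n^\omega$ be the first-passage time from $0$ to $\{x>n\}$ along sites $x+iy$ with $x\ge0$ and $0\le y\le\omega(x)$.

\begin{proposition}\label{propwedge}
Let $I_n=\int_0^n(1+\omega(x))^{-1}dx$. Then
\[\lim_{n\to\infty}\frac{T_n^\omega}{I_n}=\frac{\sqrt3}{2}\ a.s.,\quad\lim_{n\to\infty}\frac{ET_n^\omega}{I_n}=\frac{\sqrt3}{2},\quad\lim_{n\to\infty}\frac{\Var(T_n^\omega)}{I_n}=2\sqrt3-\frac9\pi.\]
\end{proposition}

Damron and Lam \cite{DL25} found the order of the mean and the variance, and proved a central limit theorem, for logarithmic wedges of $\mathbb Z^2$. They raised the problem of the existence of the limiting constant, singling out the critical case on the triangular lattice. Proposition \ref{propwedge} solves that case for Bernoulli weights.

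We do not determine the best exponent $\beta$ in Theorem \ref{thmmain}. The next result shows that $\beta\le1$, so that the error term $L\wid(Q)^{-\beta}$ is optimal apart from the value of the exponent. It also shows that the constant $\mu$ can be wrong when the width stays bounded.

\begin{proposition}\label{propsharp}
There is $c>0$ such that for every integer $k\ge2$ there are quads with $ck\le\wid(Q)\le k/c$, with $\ell$ arbitrarily large, and with $|ET(Q)-\mu\ell|\ge c\ell/k$.
\end{proposition}

To prove Theorem \ref{thmmain}, we reveal hexagons in order of their passage time from $A$, in the manner of the peeling of random triangulations \cite{Ang03}. As in \cite{JY19}, progress is measured by the conformal radius of a reflected domain. In the continuum this leads to the diffusion studied in \cite{Law15,JY19}, and $\Lambda$ solves $e^{\lambda}Ee^{-\Lambda Z_1}=1$ for the variable $Z_1$ of \cite[Theorem 2]{JY19}. We do not take a scaling limit. We show instead that each eigenfunction of this diffusion gives an approximate martingale on the lattice, with an error controlled by the local width alone. For this we use the method of Lawler, Schramm and Werner \cite{LSW04} for reading off the increments of a driving function from an observable. It requires a power rate of convergence in the Cardy--Smirnov formula \cite{Smi01}. Such rates were proved in \cite{MNW14,BCL15}, and a rate for the exploration path in \cite{BR24}. We need constants that depend on nothing but one conformal radius, so we derive this form from the observable of Khristoforov and Smirnov \cite{KhS21}.

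Section \ref{secpre} collects conformal and percolation estimates, and Section \ref{seccardy} contains the uniform version of Cardy's formula. The exploration and the approximate martingales are constructed in Section \ref{secconf}, and the generating function of $T(Q)$ is estimated in Section \ref{secgen}. The results stated above are deduced in Section \ref{secproofs}.

\section{Preliminaries}\label{secpre}
Positive constants $c,C$ may change from line to line. They are universal unless a dependence is indicated.

\subsection{Conformal maps and hulls}
We refer to \cite{Pom92,Law05} for the standard facts in this subsection. Let $d_D$ be the hyperbolic distance in $D$, normalized so that the metric of $\HH$ is $|dz|/\operatorname{Im}z$. Koebe's theorems give
\begin{equation}\label{eqkoebe}
\dist(z,\partial D)\le\CR(D,z)\le4\dist(z,\partial D),\qquad\Big|\log\frac{\CR(D,z)}{\CR(D,z')}\Big|\le2d_D(z,z').
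\end{equation}
In particular, $\log r(s)$ is $2$-Lipschitz. In this section and the next, $\psi$ is a conformal map from $\HH$ onto a lattice domain $D$, extended to the boundary, and $\rho=\CR(D,\psi(i))$.

\begin{lemma}\label{lembeur}
Let $\Gamma\subset\overline\HH\cup\{\infty\}$ be a continuum of spherical diameter $d$. Then $\diam\psi(\Gamma)\ge c\rho d^2$, and some curve in $\overline D$ of diameter at most $C\rho d^{-2}$ joins $\psi(i)$ to $\psi(\Gamma)$. In particular, the preimage of any hexagon has spherical diameter $O(\rho^{-1/2})$.
\end{lemma}
\begin{proof}
Brownian motion started at $\psi(i)$ and stopped on $\partial D$ hits $\psi(\Gamma)$ with probability at least $cd$. By Beurling's estimate, it travels a distance $u$ with probability at most $C(\rho/u)^{1/2}$, and it hits a given disk of radius $u$ centered on $\partial D$ with probability at most $C(u/\rho)^{1/2}$. This proves the second claim, and also the first when $\dist(\psi(\Gamma),\partial D)\le10\diam\psi(\Gamma)$. Otherwise $\Gamma$ has bounded hyperbolic diameter. Transferred to the unit disk, it then stays at distance at least $cd$ from the circle, where the derivative of the map is at least $c\rho d$, and Koebe's distortion theorem applies.
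\end{proof}

Let $Q$ be a quad with $\ell\ge1$, and let $0\le s\le\ell$. Applying the lemma to the map $z\mapsto\varphi(e^sz)$ and to each side, we see that
\begin{equation}\label{eqcut}
\varphi(ie^s)\text{ lies on a curve in $\overline D$ of diameter at most $Cr(s)$ joining $S^-$ and $S^+$.}
\end{equation}
Thus $r(s)\ge c\wid(Q)$, which gives the bound in Remark \ref{remL}. Since $A$ and $B$ have length at least $1/10$, every quad has $\wid(Q)\ge1/20$. So $r(s)\ge c$, and the points $\varphi(ie^j)$, for integers $0\le j\le\ell$, are at mutual Euclidean distance at least $c$.

A \textbf{hull} is a bounded, relatively closed set $K\subset\HH$ such that $\HH\setminus K$ is a simply connected domain. Let $g_K:\HH\setminus K\to\HH$ be the conformal map with $g_K(z)=z+a/z+O(|z|^{-2})$ at infinity. The half-plane capacity $a$ is additive under composition, and $0<g_K'\le1$ on $\RR\setminus\overline K$. If $K\subset\{|z-W|\le u\}$ with $W\in\RR$, then \cite[Section 3.4]{Law05}
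\begin{equation}\label{eqhull}
a\le u^2,\qquad|g_K(z)-z|\le3u,\qquad g_K(z)=z+\frac a{z-W}+O\Big(\frac{au}{|z-W|^2}\Big),
\end{equation}
the last estimate being valid for $|z-W|\ge2u$.

\subsection{Some discrete results}
We use planar duality, the BK inequality and the RSW estimates (see \cite{Gri99}). The latter give $\eta\in(0,1)$ such that an annulus with radii $1/20\le u<v$ has a monochromatic crossing with probability at most $C(u/v)^\eta$. The following conformal version is of the type considered in \cite{KS17}.

\begin{lemma}\label{lemrsw}
Let $\Gamma_s=\psi(\{z\in\overline\HH:|z|=e^s\})$, and suppose that $\diam\Gamma_s\ge1/20$ for $s_1\le s\le s_2$.
\begin{enumerate}[(i)]
\item The values $s\in[s_1,s_2]$ for which $\Gamma_s$ meets a given hexagon of $D$ form an interval of length at most a universal constant $C_0$.
\item The probability that a monochromatic path in $D$ joins $\Gamma_{s_1}$ and $\Gamma_{s_2}$ is at most $Ce^{-c(s_2-s_1)}$.
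\end{enumerate}
\end{lemma}
\begin{proof}
For any disk $U$, the Cauchy--Schwarz inequality gives $\int\operatorname{length}(\Gamma_s\cap U)^2ds\le\pi\operatorname{area}(U)$. Suppose that the curves $\Gamma_s$, for $s$ in an interval $I$, have diameter at least $d$ and all meet one disk of radius $Md$, where $M\ge1$. Each has length at least $d/2$ in the doubled disk, so $|I|\le16\pi^2M^2$. This proves (i).

Fix $M$ so that annuli of radii $d$ and $Md$, with $d\ge1/20$, are crossed with probability at most $1/2$. Let $I\subset[s_1,s_2]$ be a closed interval of length $16\pi^2M^2+1$. Among the $\Gamma_s$ with $s\in I$, take one of least diameter $d$, and a point $z$ on it. Another of these curves misses the disk of radius $Md$ around $z$. Hence, with probability at least $1/2$, the hexagons meeting $\bigcup_{s\in I}\Gamma_s$ contain no monochromatic path that meets all these curves. By (i), such events are independent for intervals more than $C_0$ apart. This proves (ii).
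\end{proof}

For a quad, the hypothesis of the lemma holds with $\psi=\varphi$ and $[s_1,s_2]=[0,\ell]$. The next bound is in the spirit of Aizenman's estimates \cite{Aiz97} on the number of crossings.

\begin{lemma}\label{lemld}
Let $V$ be the maximum number of disjoint connected sets of yellow hexagons of $D$ whose preimages under $\psi$ have spherical diameter at least $d$. Then $Ee^{\lambda V}\le C(d,\lambda)$ for every $\lambda>0$.
\end{lemma}
\begin{proof}
Constants may depend on $d$. By Lemma \ref{lembeur}, each set has diameter at least $c\rho$ and comes within distance $C\rho$ of $\psi(i)$. Let $k$ be a large integer. If $\rho\le10k$, then $V\le Ck^2$. Otherwise, tile the plane with squares of side $\rho/k$. For a square $S$, let $V_S$ be the maximum number of disjoint yellow paths from $S$ to distance $\rho/k$ from $S$. By RSW and BK, $P(V_S\ge n)\le e^{-cn}$. Each of our sets contains such a path for at least $ck$ of the $O(k^2)$ squares within distance $C\rho$ of $\psi(i)$. Thus $ckV\le\sum_SV_S$, the sum being over these squares. The $V_S$ split into $25$ families of independent variables, so H\"older's inequality gives $Ee^{ckV}\le e^{Ck^2}$. Now choose $k\ge\lambda/c$.
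\end{proof}

We also recall that $T(Q)$ is at most the maximum number of disjoint yellow paths joining the sides of $Q$. Indeed, for $1\le k\le T(Q)$, the set of yellow hexagons at passage time exactly $k$ from $A$ meets every path from $A$ to $B$. By duality it contains a path joining the sides.

\section{Cardy's formula in arbitrary domains}\label{seccardy}
Let $\Pi$ be the function on $[0,1]$ with $\Pi(0)=0$, $\Pi(1)=1$ and $\Pi'(u)$ proportional to $(u(1-u))^{-2/3}$.

\begin{proposition}\label{propcardy}
There is a universal $\alpha\in(0,1/2)$ such that for all $D$, $\psi$ and $u\in[1/10,9/10]$,
\[P\big(\text{a blue path in $D$ joins $\psi([u,1])$ and $\psi([-\infty,0])$}\big)=1-\Pi(u)+O(\rho^{-\alpha}).\]
\end{proposition}
\begin{proof}
We may assume that $\rho$ is large. The event is monotone in the two arcs, so by the last assertion of Lemma \ref{lembeur} we may also assume that $u_0=\psi(0)$, $u_1=\psi(1)$, $u_2=\psi(\infty)$ and $\psi(u)$ are midpoints of edges. Let $\hat\psi$ map the unit disk $\DD$ conformally onto $D$, with $\hat\psi(0)=\psi(i)$. Put $\epsilon=\rho^{-\kappa}$, where $\kappa>0$ is a small constant.

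\emph{Step 1: the observable.} Let $\mathcal G$ be the graph formed by the half-edges of the hexagons of $D$. For a midpoint $z\notin\{u_0,u_1,u_2\}$, consider the subgraphs of $\mathcal G$ that have odd degree exactly at $u_0,u_1,u_2,z$. Each consists of disjoint loops and two paths. Let $p_j(z)$ be the proportion in which $z$ is linked to $u_j$, and put $F=\sum_j\tau^jp_j$, where $\tau=e^{2\pi i/3}$. We use two facts from \cite[Lemmas 2 and 4]{KhS21}. First, if $z_1,z_2,z_3$ are the midpoints around an interior vertex $v$, then
\begin{equation}\label{eqholo}
\sum_{k=1}^3(z_k-v)F(z_k)=0.
\end{equation}
Second, the probability in the proposition equals $p_0(\psi(u))$. By planarity, $F$ maps the boundary arc from $u_j$ to $u_{j+1}$ into the segment $[\tau^j,\tau^{j+1}]$, with indices modulo $3$.

Let $\gamma_j$ be the percolation interface from $u_{j+1}$ to $u_{j+2}$, obtained by coloring the outside of $D$ blue along one arc between these points and yellow along the other. Then
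\begin{equation}\label{eqpj}
p_j(z)=P(z\text{ is connected to $u_j$ in }\mathcal G\setminus\gamma_j).
\end{equation}
To see this, note that colorings correspond to subgraphs that are odd exactly at $u_{j+1}$ and $u_{j+2}$, and that there are as many of these as subgraphs odd at the four points. Fix a simple path $\gamma$ from $u_{j+1}$ to $u_{j+2}$. The colorings with $\gamma_j=\gamma$ correspond to the cycle space of $\mathcal G\setminus\gamma$. The subgraphs counted by $p_j(z)$ that contain $\gamma$ correspond to a coset of this space if $z$ and $u_j$ are connected in $\mathcal G\setminus\gamma$, and there are none otherwise.

\emph{Step 2: continuity.} Let $\mathcal P$ be a path of $\mathcal G$ between midpoints $z$ and $z'$. If the event in \eqref{eqpj} holds for $z$ but not for $z'$, then $\gamma_j$ meets $\mathcal P$. So, by RSW, neighboring midpoints at distance at least $d$ from $\partial D$ satisfy
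\begin{equation}\label{eqint}
|F(z)-F(z')|\le Cd^{-\eta}.
\end{equation}
We claim also that for every $\zeta\in\partial\DD$,
\begin{equation}\label{eqbdy}
|F(z)-F(z')|\le C\epsilon^{c}\quad\text{if $\hat\psi^{-1}(z)$ and $\hat\psi^{-1}(z')$ are within $10\epsilon$ of $\zeta$.}
\end{equation}
Map $\HH$ onto $D$ with $0\mapsto\hat\psi(\zeta)$ and $i\mapsto\hat\psi(0)$, and let $U$ be the image of the closed half-annulus of radii $100\epsilon$ and $1/10$. Since hexagons have small preimages, $\mathcal P$ can be taken on the inner side of $U$. At least two of $u_0,u_1,u_2$ are on the outer side. Suppose that the event in \eqref{eqpj} holds for $z$ but not for $z'$. Then three paths, disjoint outside $\mathcal P$, lead from $\mathcal P$ to $u_0,u_1,u_2$, and two of them are pieces of $\gamma_j$. Hence $U$ is crossed by a piece of $\gamma_j$ and by a second, disjoint path. This piece of $\gamma_j$ must miss one of the two arcs of $U\cap\partial D$. The hexagons bordering it on the corresponding side belong to $D$ and contain a monochromatic crossing of $U$. Lemma \ref{lemrsw}, whose hypothesis holds by Lemma \ref{lembeur}, now gives \eqref{eqbdy}.

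\emph{Step 3: a holomorphic approximation.} Extend $F$ to $D$ by using the nearest midpoint at which it is defined. Let $g$ be a smooth function whose support lies in a disk of radius $R\ge1$ and at distance at least $d\ge10$ from the complement of $D$. By \eqref{eqholo}, and because each midpoint occurs twice with opposite values of $z_k-v$,
\[\sum_v\sum_k(z_k-v)F(z_k)\big(g(z_k)-g(v)\big)=0.\]
Expand $g$ to first order at $v$. The coefficient of $\bar\partial g(v)$ is a fixed multiple of $\sum_kF(z_k)$. The coefficient of $\partial g(v)$ is $O(d^{-\eta})$ by \eqref{eqint}, since $\sum_k(z_k-v)^2=0$. Therefore
\[\Big|\int_DF\,\bar\partial g\Big|\le CR^2\big(d^{-\eta}\|\nabla g\|_\infty+\|\nabla^2g\|_\infty\big).\]
Take $g=(g_0/\hat\psi')\circ\hat\psi^{-1}$, with $g_0$ supported in $(1-\epsilon)\overline\DD$. By Koebe's theorems, we may take $R\le C\rho\epsilon^{-2}$ and $d\ge c\rho\epsilon^2$, and $\|\nabla^kg\|_\infty\le C\epsilon^{-C}\rho^{-1-k}\|g_0\|_{C^2}$ for $k=1,2$. Thus
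\[\Big|\int_\DD(F\circ\hat\psi)\,\bar\partial g_0\Big|\le C\epsilon^{-C}\rho^{-\eta}\|g_0\|_{C^2}.\]
Let $f_1$ be the convolution of $F\circ\hat\psi$ with a smooth mollifier of radius $\epsilon$. If $\kappa$ is small enough, then $\bar\partial f_1=O(\epsilon)$ on $(1-2\epsilon)\overline\DD$. Subtract from $f_1$ the Cauchy transform of $\bar\partial f_1$ over this disk, which is $O(\epsilon)$, and dilate the disk to $\DD$. We obtain a function $f$, holomorphic in $\DD$ and continuous on $\overline\DD$, with $|f|\le2$. By \eqref{eqbdy},
\begin{equation}\label{eqfF}
f(t\zeta)=F(z)+O(\epsilon^c)\quad\text{if }|\zeta|=1,\ 1-\epsilon\le t\le1,\ |\hat\psi^{-1}(z)-\zeta|\le\epsilon.
\end{equation}

\emph{Step 4: identification.} Let $\Psi$ map $\DD$ conformally onto the triangle with vertices $1,\tau,\tau^2$, sending $\hat\psi^{-1}(u_j)$ to $\tau^j$. It is H\"older continuous with exponent $1/3$. The cube of a vector parallel to a side of this triangle is purely imaginary. So by \eqref{eqfF}, the function $q=(f-\Psi)^3$ has real part $O(\epsilon^c)$ on $\partial\DD$, and hence in $\DD$. It follows that $|q'(\zeta)|\le C\epsilon^c/(1-|\zeta|)$, so the oscillation of $q$ on $(1-\epsilon)\overline\DD$ is $O(\epsilon^c\log(1/\epsilon))$.

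At the two boundary midpoints next to $u_0$, the values of $F$ lie on different sides of the triangle meeting at $1$. By \eqref{eqbdy}, both are $1+O(\epsilon^c)$. Hence $q((1-\epsilon)\hat\psi^{-1}(u_0))=O(\epsilon^c)$. After decreasing $c$, we conclude that $f=\Psi+O(\epsilon^c)$ on $(1-\epsilon)\overline\DD$. By \eqref{eqfF} and the Schwarz--Christoffel formula,
\[F(\psi(u))=1+(\tau-1)\Pi(u)+O(\epsilon^c).\]
Since $F=p_0+\tau(1-p_0)$ at $\psi(u)$, the proposition follows.
\end{proof}

\section{Conformal radii along the exploration}\label{secconf}
In this section and the next we fix a quad $Q$ and write $T=T(Q)$.

\subsection{The exploration}
A \textbf{state} $\xi$ consists of a lattice domain $D_\xi\subset D$ with $B\subset\partial D_\xi$, a closed arc of $\partial D_\xi$ called the \textbf{front}, and a point $w_\xi$ of the front. This point and the endpoints of the front are regular for $D_\xi$. We orient the front from $S^-$ (left) to $S^+$ (right), and call it yellow to the left of $w_\xi$ and blue to the right. We also keep a counter $N$. Initially $D_\xi=D$, the front is $A$, $w_\xi=\varphi(-1)$ and $N=0$.

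In one \textbf{step} we reveal the hexagon $H$ of $D_\xi$ that contains $w_\xi$. We only take steps in which $H$ does not meet $B$. The new domain $D'$ is the component of $D_\xi\setminus H$ adjacent to $B$. The set $\chi=H\cap\partial D'$ is a crosscut of $D_\xi$, and its endpoints are regular for $D'$. The new front consists of $\chi$ and the part of the old front that lies on $\partial D'$. We give $\chi$ the color of $H$: the new marked point is the left end of $\chi$ if $H$ is blue, and the right end if $H$ is yellow. If the whole front is now yellow, we say that a \textbf{layer is complete}. We then increase $N$ by one, recolor the front blue, and move the marked point to its left end.

We consider only states that can be reached in this way. Given the past, the hexagons of $D_\xi$ are independent and unbiased.

For a hexagon $H'$ of $D_\xi$, let $T_\xi(H')$ be the least cost of a path in $D_\xi$ from the front to $H'$. Here the cost is the sum of the weights of all hexagons before $H'$, plus one unless the path starts on the blue part. If $\xi'$ is a later state and $N$ has increased by $n$ in between, then
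\begin{equation}\label{eqinv}
T_\xi=n+T_{\xi'}\quad\text{on }D_{\xi'}.
\end{equation}
It suffices to check one step. The revealed hexagon has $T_\xi(H)=0$, and a path ending in $D'$ either stays in $D'$ or enters it for the last time from $H$, at cost $t(H)$. Recoloring lowers all costs by one. This proves \eqref{eqinv}. In particular, $T-N$ equals the first-passage time in $D_\xi$ from the front to $B$, or this time plus one, and it depends only on $\xi$ and the weights in $D_\xi$.

Let $K_\xi=\HH\setminus\varphi^{-1}(D_\xi)$ and $G_\xi=g_{K_\xi}\circ\varphi^{-1}$. Write $[X,Y]$ for the image of the front under $G_\xi$, and define
\[W=G_\xi(w_\xi),\qquad s=s(\xi)=\log\frac{Y-X}2,\qquad J=\frac{W-X}{Y-X}.\]
Let $K^*$ be the union of $[-1,1]$, the closure of $K_\xi$, and its mirror image in $\RR$. By reflection, $g_{K_\xi}$ maps the complement of $K^*$ onto that of $[X,Y]$. So the continuum $K^*$ has logarithmic capacity $e^s/2$; in other words, $2e^{-s}$ is the conformal radius at infinity of the reflected domain. Consequently $s$ starts at $0$ and is nondecreasing, and
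\begin{equation}\label{eqrad}
e^s/2\le\max_{z\in K^*}|z|\le2e^s.
\end{equation}
By \eqref{eqhull} and \eqref{eqrad}, $|W|\le8e^s$, and $g_{K_\xi}^{-1}(100ie^s)$ lies within $6e^s$ of $100ie^s$. At this point the conformal radii of $\HH\setminus K_\xi$ and $\HH$ are comparable. Hence \eqref{eqkoebe} gives
\begin{equation}\label{eqcr}
\CR(D_\xi,\psi_\xi(i))\asymp r(s),\qquad\text{where }\psi_\xi(z):=G_\xi^{-1}(W+e^sz).
\end{equation}

By \eqref{eqrad} and Lemma \ref{lemrsw}(i), as long as $s\le\ell-C_0-2$, the next hexagon does not meet $B$ and the step increases $s$ by at most $C_0+2$. Put $m=\max\{0,\lfloor\ell-C_0-10\rfloor\}$. For $0\le j\le m$, let $\xi_j$ be the first state with $s\ge j$, and let $N_j$ be the value of the counter at that time. Then $(\xi_j)$ is a time-inhomogeneous Markov chain, and $s(\xi_j)=j+O(1)$.

\begin{lemma}\label{lemmom}
For every $\lambda>0$ and $0\le j<m$,
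\[E[e^{\lambda(N_{j+1}-N_j)}\mid\xi_j]\le C(\lambda),\qquad E[e^{\lambda(T-N_m)}\mid\xi_m]\le C(\lambda).\]
\end{lemma}
\begin{proof}
When a layer is complete, the front consists of edges of yellow hexagons revealed during that layer. So every layer that is begun and completed between $\xi_j$ and $\xi_{j+1}$ yields a connected set of yellow hexagons of $D_{\xi_j}$, and these sets are disjoint. In the coordinate $G_{\xi_j}$, each of them joins $[-Ce^j,X]$ to $[Y,Ce^j]$, by \eqref{eqhull} and \eqref{eqrad}. Its preimage under $\psi_{\xi_j}$ thus has spherical diameter at least $c$, and Lemma \ref{lemld} applies.

Similarly, $T-N_m-1$ is at most the number of disjoint yellow paths in $D_{\xi_m}$ joining what remains of the two sides. Since $\ell\le m+C$, the same argument applies.
\end{proof}

\begin{lemma}\label{lemmix}
Let $j+k\le m$, and let $\xi,\xi'$ be possible values of $\xi_j$. The laws of $\xi_{j+k}$ given $\xi_j=\xi$ and given $\xi_j=\xi'$ are at total variation distance at most $Ce^{-ck}$.
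\end{lemma}
\begin{proof}
We may assume that $k$ is large. Run the explorations from $\xi$ and $\xi'$ on the same configuration. Consider the two zones of $D$ in which $\log|\varphi^{-1}|-j$ lies in $[k/5,2k/5]$ and in $[3k/5,4k/5]$. By Lemma \ref{lemrsw}(ii) and duality, the following holds with probability at least $1-Ce^{-ck}$. The sides of $Q$ are joined by a blue path $\mathcal B$ whose hexagons meet the first zone, and by a yellow path $\mathcal Y$ whose hexagons meet the second. By Lemma \ref{lemrsw}(i) and \eqref{eqrad}, both paths lie in $D_\xi$ and in $D_{\xi'}$.

The function $T_\xi$ has a constant value $n$ on $\mathcal B$. In the component of $D\setminus\mathcal B$ adjacent to $B$, the function $T_\xi-n$ is the least cost of a path from $\mathcal B$, which does not depend on $\xi$. Beyond $\mathcal Y$ it is at least one. Let $\mathcal C$ be the component of $\{T_\xi\ge n+1\}$ adjacent to $B$. It contains everything beyond $\mathcal Y$, and it is the same for $\xi$ and $\xi'$.

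Until $n+1$ layers have been completed from $\xi$, all revealed hexagons have $T_\xi\le n$ by \eqref{eqinv}, so they lie outside $\mathcal C$. Hence the $(n+1)$st layer is completed while $s<j+k$, and the domain at that time contains $\mathcal C$. By \eqref{eqinv}, it equals $\mathcal C$. The front is then the closure of $\partial\mathcal C\cap D$, and it is recolored blue. Both explorations pass through this state, so they have the same $\xi_{j+k}$.
\end{proof}

\subsection{Approximate martingales}
For $h\in\mathbb C$, put $\nu=\sqrt{1/36+2h/3}$ and
\[f_h(J)={}_2F_1\Big(\frac16+\nu,\frac16-\nu;\frac23;J\Big)=\sum_{n\ge0}J^n\prod_{k=0}^{n-1}\frac{k(k+1/3)-2h/3}{(k+1)(k+2/3)}.\]
The coefficients are $O(n^{-4/3})$, locally uniformly in $h$. So $f_h$ is H\"older continuous on $[0,1]$ with exponent $1/3$, and its $k$th derivative is $O((1-J)^{1/3-k})$ for $k\ge1$. We have $f_h(0)=1$, $f_h'(0)=-h$ and
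\begin{equation}\label{eqode}
3J(1-J)f_h''+2(1-2J)f_h'+2hf_h=0.
\end{equation}
Gauss's summation formula gives $f_h(1)=\frac2{\sqrt3}\cos\pi\nu$. Hence
\begin{equation}\label{eqgauss}
f_h(1)=e^\lambda\qquad\text{when }h=-\Lambda(\lambda).
\end{equation}
Define $U_h(\xi)=e^{hs}f_h(J)$. The quantity $f_h(1)^NU_h$ is unchanged by the recoloring at the end of a layer, when $J$ jumps from $1$ to $0$ and $N$ increases by one.

\begin{proposition}\label{propmart}
There is a universal $\beta>0$ such that, with $\epsilon_j=(1+r(j))^{-\beta}$, for all $M>0$, $|h|\le M$ and $0\le j<m$,
\[\big|E\big[f_h(1)^{N_{j+1}-N_j}U_h(\xi_{j+1})\bigm|\xi_j\big]-U_h(\xi_j)\big|\le C(M)\,|e^{hj}|\,\epsilon_j.\]
\end{proposition}
\begin{proof}
Multiplicative constants may depend on $M$, but exponents will not. We may assume that $s(\xi_j)<j+1$. Cut the exploration between $\xi_j$ and $\xi_{j+1}$ into \textbf{rounds}. A round starts in a state with $j\le s<j+1$, and ends as soon as $s\ge j+1$ or a layer is complete, before the recoloring. We will show that, for any starting state, the expected change of $U_h$ in a round is $O(|e^{hj}|\epsilon_j)$. This suffices, because $\sum_k|f_h(1)|^kP(N_{j+1}-N_j\ge k\mid\xi_j)$ is bounded by Lemma \ref{lemmom}.

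Rescale $\HH$ by $e^{-j}$, so that $2\le Y-X<2e$ at the start. Then $e^{-hj}U_h$ becomes
\[u(X,W,Y)=\Big(\frac{Y-X}2\Big)^hf_h\Big(\frac{W-X}{Y-X}\Big),\]
which stays bounded during the round. So we may assume that $\rho:=r(j)$ is large. By \eqref{eqode} and $f_h'(0)=-h$,
\begin{equation}\label{eqpde}
\frac32u_{WW}+\frac{u_X}{X-W}+\frac{u_Y}{Y-W}=0,\qquad u_X=O(W-X).
\end{equation}
At $W=X$, the middle term is defined by continuity. Put $\varepsilon=\rho^{-\alpha/3}$ and $\theta=\varepsilon^{1/6}$.

\emph{Step 1: moves.} Start from a state $\xi$ with $s<j+1$ and $J<1-\theta$, and work in its rescaled coordinate $G_\xi$. Let $K$ be the hull removed since then, and $a$ its half-plane capacity. We write $\Delta$ for increments. A \textbf{move} consists of the steps until $a\ge\varepsilon^2$ or $|\Delta W|\ge\varepsilon$.

By \eqref{eqcr} and Lemma \ref{lembeur}, the hull of a single step lies within $C\rho^{-1/2}\le\varepsilon^3$ of the current value of $W$, in the current coordinate. By \eqref{eqhull}, a move therefore has $a\le2\varepsilon^2$ and $|\Delta W|\le2\varepsilon$. Moreover,
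\begin{equation}\label{eqsmall}
K\subset\{|z-W|\le10\varepsilon\}.
\end{equation}
Indeed, follow the images of a point outside this disk. While the image is at distance at least $\varepsilon$ from the current $W$, a step of capacity $a'$ displaces it by at most $2a'/\varepsilon$. The total displacement is at most $4\varepsilon$, so by induction that distance never drops below $\varepsilon$, and the point is not removed. Since $Y-W\ge2\theta$, no layer is completed during a move.

\emph{Step 2: the increments of $W$.} Let $(x,y)$ be $(W-1,W+1)$ or $(W-1,W+2)$. Consider the event that a blue path in $D_\xi$ joins the boundary arcs corresponding to $[W,y]$ and $[-\infty,x]$. After a step, it becomes the same event for the new domain and the new marked point. This is because the revealed hexagon touches the first arc, and $\chi$ is added to this arc exactly when the hexagon is blue. By \eqref{eqcr}, we may apply Proposition \ref{propcardy} before and after the move. With $v(x,W,y)=\Pi(\frac{W-x}{y-x})$, we get
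\[Ev\big(g_K(x),W+\Delta W,g_K(y)\big)=v(x,W,y)+O(\varepsilon^3).\]
The function $v$ also solves the differential equation in \eqref{eqpde}. So Taylor's formula, \eqref{eqhull} and \eqref{eqsmall} give
\[v_W\,E\Delta W+\tfrac12v_{WW}\,E[(\Delta W)^2-3a]=O(\varepsilon^3).\]
Since $\Pi''(1/2)=0$ and $\Pi''(1/3)\ne0$, the two choices of $(x,y)$ yield
\begin{equation}\label{eqdrive}
E\Delta W=O(\varepsilon^3),\qquad E(\Delta W)^2=3Ea+O(\varepsilon^3).
\end{equation}
As $a+(\Delta W)^2\ge\varepsilon^2$, it follows that $Ea\ge\varepsilon^2/5$.

\emph{Step 3: the change of $u$ in a move.} By \eqref{eqhull} and \eqref{eqsmall}, the increments of $X$, $W$ and $Y$ are $O(\varepsilon)$ throughout the move, and
\[0\le\Delta Y=\frac a{Y-W}+O(\varepsilon^3\theta^{-2}).\]
The point $X$ needs more care, since the hull may swallow it. Put $d=W-X$. The new value of $X$ is $g_K(X^*)$, where $X^*\in[X-10\varepsilon,X]$ is the leftmost real point of $\overline K\cup[X,Y]$. The function $z-g_K(z)$ is nondecreasing on $(-\infty,X^*]$. Evaluating it by \eqref{eqhull} at $z=X-C\varepsilon$, with $C$ large, we obtain
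\begin{equation}\label{eqpush}
-\Delta X\ge\frac{ca}{d+\varepsilon}.
\end{equation}
We claim that
\begin{equation}\label{eqrefl}
u_X\Delta X=\frac{a\,u_X}{X-W}+O(\varepsilon|\Delta X|).
\end{equation}
If $d\ge20\varepsilon$, then by \eqref{eqhull} and $u_X=O(d)$ the two main terms differ by $O(a\varepsilon/d)$. If $d<20\varepsilon$, they are $O(\varepsilon|\Delta X|)$ and $O(a)$, respectively. In both cases \eqref{eqpush} gives \eqref{eqrefl}.

On the segment between the initial and final values of $(X,W,Y)$, the derivatives of $u$ of order $k\le3$ are $O(\theta^{-k})$. Also $|\Delta X|+|\Delta Y|=\Delta(Y-X)$. Taylor's formula, \eqref{eqpde} and \eqref{eqrefl} thus give
\[\Delta u=u_W\Delta W+\tfrac12u_{WW}\big((\Delta W)^2-3a\big)+O\big(\varepsilon\theta^{-2}\Delta(Y-X)+\varepsilon^3\theta^{-3}\big).\]
By \eqref{eqpush}, $E\Delta(Y-X)\ge cEa\ge c\varepsilon^2$. Using \eqref{eqdrive}, we conclude that
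\[|E\Delta u|\le C\varepsilon\theta^{-3}E\Delta(Y-X)=C\varepsilon^{1/2}E\Delta(Y-X).\]

From the start of the round, make moves for as long as $s<j+1$ and $J<1-\theta$. The increments of $Y-X$ have a bounded sum, so the expected total change of $u$ is $O(\varepsilon^{1/2})$. If we stop with $s\ge j+1$, then the round ended during the last move, and the rest of that move changed $u$ by $O(\varepsilon/\theta)$.

\emph{Step 4: the end of a layer.} Otherwise we stop in a state $\xi$ with $s<j+1$ and $Y-W\le6\theta$. Until the layer is complete, every revealed hexagon touches the blue part of the front of $\xi$, or is adjacent to a blue path starting there. By \eqref{eqcr} and Lemmas \ref{lembeur} and \ref{lemrsw}, with probability $1-O(\theta^c)$ no blue path crosses the half-annulus $\{7\theta\le|z-W|\le\sqrt\theta\}$ in the coordinate of $\xi$. On this event, the hull removed in the rest of the round lies within $2\sqrt\theta$ of $W$. Then $X$, $W$ and $Y$ change by $O(\sqrt\theta)$, and $u$ changes by $O(\theta^{1/6})$. On the complementary event $u$ is bounded.

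All the errors are bounded by a fixed negative power of $\rho$, which proves the proposition.
\end{proof}

\section{Generating function of $T(Q)$}\label{secgen}
We take $\beta$ from Proposition \ref{propmart}. Since $\log r$ is Lipschitz, $1+\sum_{j<m}\epsilon_j\le C\cE$. Given $\lambda$, put $h=-\Lambda(\lambda)$ and
\[\Xi_j=e^{\lambda(N_{j+1}-N_j)}\frac{U_h(\xi_{j+1})}{U_h(\xi_j)},\qquad v_j(\xi)=\frac{e^{h\ell}}{U_h(\xi)}\,E\big[e^{\lambda(T-N_j)}\bigm|\xi_j=\xi\big].\]
We will see that $U_h$ does not vanish for the values of $\lambda$ used below. Writing $E_j$ for the expectation given $\xi_j$, we have
\begin{equation}\label{eqrec}
v_j(\xi_j)=E_j[\Xi_j\,v_{j+1}(\xi_{j+1})],\qquad v_0=e^{-\Lambda(\lambda)\ell}Ee^{\lambda T}.
\end{equation}

\begin{proposition}\label{propreal}
For every real $\lambda$, $|\log Ee^{\lambda T}-\Lambda(\lambda)\ell|\le C(\lambda)\cE$.
\end{proposition}
\begin{proof}
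Constants may depend on $\lambda$. We have $h<1/3$, so all coefficients of $f_h$ after the constant term have the same sign. Thus $f_h$ is monotone on $[0,1]$, and by \eqref{eqgauss} it lies between $1$ and $e^\lambda$. Hence $U_h(\xi_j)\asymp e^{hj}$. By Lemma \ref{lemmom} and Jensen's inequality, $v_m\asymp1$ and $E_j\Xi_j\ge c$. Proposition \ref{propmart} gives $E_j\Xi_j=1+O(\epsilon_j)$, and therefore $|\log E_j\Xi_j|\le C\epsilon_j$. Iterating \eqref{eqrec}, we get $|\log v_0|\le C\cE$.
\end{proof}

To differentiate this estimate we need complex $\lambda$. Positivity is then lost, and Lemma \ref{lemmix} takes its place.

\begin{proposition}\label{propcomplex}
There is a universal $\lambda_0>0$ such that for complex $|\lambda|<\lambda_0$,
\[Ee^{\lambda T}=\exp\big(\Lambda(\lambda)\ell+g_0(\lambda)\big),\]
where $g_0$ is analytic, $g_0(0)=0$ and $|g_0|\le C\cE$.
\end{proposition}
\begin{proof}
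For small $\lambda$ we have $h=O(|\lambda|)$, and $f_h=1+O(|\lambda|)$ on $[0,1]$. Lemma \ref{lemmom} and Proposition \ref{propmart} give
\[v_m=1+O(|\lambda|),\qquad E_j|\Xi_j-1|\le C|\lambda|,\qquad|E_j\Xi_j-1|\le C\min(\epsilon_j,|\lambda|).\]
Let $P_{j,i}$ be the transition operator of the chain from time $j$ to time $i$. For a function on the possible values of $\xi_i$, write $\|\cdot\|$ for its supremum norm and $\osc$ for the diameter of its range. Fix a small $\kappa\in(0,1)$. By backward induction we construct functions $g_j$ with $v_j=e^{g_j}$ and $o_j:=\osc g_j\le\kappa$. We start with $g_m=e_m:=\log v_m=O(|\lambda|)$.

Given $g_{j+1}$, put $Z=g_{j+1}(\xi_{j+1})-P_{j,j+1}g_{j+1}(\xi_j)$. Then $E_jZ=0$ and $|Z|\le o_{j+1}\le\kappa$. The identity
\[E_j[\Xi_je^Z]=E_j\Xi_j+E_j[(\Xi_j-1)(e^Z-1)]+E_j[e^Z-1-Z]\]
shows that the left side is close to $1$. Its principal logarithm $e_j$ satisfies
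\begin{equation}\label{eqe}
\|e_j\|\le C\min(\epsilon_j,|\lambda|)+C(|\lambda|+\kappa)\,o_{j+1}.
\end{equation}
By \eqref{eqrec}, we may take $g_j=P_{j,j+1}g_{j+1}+e_j=\sum_{i=j}^mP_{j,i}e_i$. Lemma \ref{lemmix} gives
\begin{equation}\label{eqo}
o_j\le C\sum_{i=j}^me^{-c(i-j)}\|e_i\|.
\end{equation}
In particular, $o_j\le C|\lambda|+C(|\lambda|+\kappa)\kappa$. This is at most $\kappa$ if first $\kappa$ and then $\lambda_0$ are chosen small, and the induction is complete.

Summing \eqref{eqe} and \eqref{eqo} over $j$ gives $\sum_j\|e_j\|\le C\cE+C(|\lambda|+\kappa)\sum_j\|e_j\|$. For small $\kappa$ and $\lambda_0$ the last term can be absorbed, so $|g_0|\le\sum_j\|e_j\|\le C\cE$. By construction, every $g_j$ is analytic in $\lambda$ and vanishes at $\lambda=0$.
\end{proof}

\section{Proofs of Theorem \ref{thmmain}, Corollary \ref{cormain} and Propositions \ref{propbb}--\ref{propsharp}}\label{secproofs}

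\begin{proof}[Proof of Theorem \ref{thmmain}]
Part (i) follows from Proposition \ref{propcomplex} and Cauchy's estimates, and part (ii) is Proposition \ref{propreal}.

For (iii) we may assume that $\ell$ is large. Then $\cE\le2\ell$, so $\Var(T)\le C\ell$. We claim that $\Var(T)\ge c\ell$. If $\cE/\ell$ is below a small constant, this follows from (i). Otherwise $r(j)\le C$ for at least $c\ell$ integers $j\in[0,\ell]$. For each of them, \eqref{eqcut} gives a set $\Sigma_j$ of hexagons within distance $C$ of $\varphi(ie^j)$ that meets every path from $A$ to $B$. The points $\varphi(ie^j)$ are uniformly separated, so at least $c\ell$ of these sets are pairwise disjoint. Changing $\Sigma_j$ from all blue to all yellow increases $T$ by at least one. Hence the conditional expectation of $T$ given the weights in $\Sigma_j$ has variance at least $c$. By orthogonality, $\Var(T)$ is at least the sum of these variances, which proves the claim.

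By Proposition \ref{propcomplex}, for real $t$ with $|t|\le\lambda_0/2$,
\[Ee^{it(T-ET)}=\exp\big(-t^2\Var(T)/2+O(\ell|t|^3)\big).\]
For $|t|$ below a small constant, this differs from $e^{-t^2\Var(T)/2}$ by at most $C\ell|t|^3e^{-c\ell t^2}$. Esseen's smoothing inequality gives the first bound in (iii). The second follows from the first and (i).
\end{proof}

The following observation identifies $\ell$ and $r$ in examples.

\begin{lemma}\label{lemaxis}
Let $M\ge1$, and let $\gamma:[0,\ell']\to D$ satisfy $|d_D(\gamma(t),\gamma(t'))-|t-t'||\le M$ for all $t,t'$. Suppose that $d_D(\gamma(0),\varphi(i))\le M$ and $d_D(\gamma(\ell'),\varphi(ie^\ell))\le M$. Then $\ell=\ell'+O(M)$, and $\log r(t)=\log\CR(D,\gamma(t))+O(M)$ for $0\le t\le\ell'$.
\end{lemma}
\begin{proof}
The first claim is the triangle inequality. The distances from $\gamma(t)$ to the two ends of the axis are $t+O(M)$ and $\ell-t+O(M)$. Since hyperbolic triangles are thin, $d_D(\gamma(t),\varphi(ie^t))=O(M)$. Now apply \eqref{eqkoebe}.
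\end{proof}

We check the conditions at the ends by harmonic measure. A point from which each of $S^-$, $A$, $S^+$ has harmonic measure at least $c$ is at bounded hyperbolic distance from $\varphi(i)$. The same holds with $B$ and $\varphi(ie^\ell)$ in place of $A$ and $\varphi(i)$. If $A$ is the middle third of a boundary edge of a hexagon, the center of that hexagon is such a point, because the other two thirds belong to the sides.

\begin{proof}[Proof of Corollary \ref{cormain}]
Let $D$ be the discrete half-disk, that is, the smallest domain of hexagons containing the closed upper half-disk of radius $n$. Let $A$ be the middle third of a lower edge of the hexagon at $0$, and $B$ the half-circular part of $\partial D$. Then $c_n^+=T(Q)$. Take $\gamma(t)=ie^t$ for $0\le t\le\log(n/2)$. We have $\HH\cap n\DD\subset D\subset\HH-i$. In both comparison domains, the hyperbolic distance between $\gamma(t)$ and $\gamma(t')$ is $|t-t'|+O(1)$, and the conformal radius at $\gamma(t)$ is of order $e^t$. By monotonicity, the same holds in $D$. The harmonic measure conditions hold at $i$ and at $in/2$. So Lemma \ref{lemaxis} gives $\ell=\log n+O(1)$ and $r(t)\asymp e^t$. Hence $\cE=O(1)$, and Theorem \ref{thmmain} applies.
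\end{proof}

\begin{proof}[Proof of Proposition \ref{propbb}]
Let $A$ and $B$ be the middle thirds of boundary edges of $a_\delta$ and $b_\delta$. After rescaling by $1/\delta$, we obtain a quad $Q$ with $T(Q)=T_\delta$. The centers of $a_\delta$ and $b_\delta$ are at bounded hyperbolic distance in $\Omega_\delta$ from $\gamma(t_-)$ and $\gamma(t_+)$, since they are connected to these points by boundedly many hexagons. By hypothesis,
\[-t_-\sim\frac{\pi}{\Theta(a)}\log\frac1\delta,\qquad t_+\sim\frac{\pi}{\Theta(b)}\log\frac1\delta.\]
For each fixed $\kappa\in(0,1)$, there is $c(\kappa)>0$, depending also on $\gamma$, such that for small $\delta$,
\begin{equation}\label{eqfar}
d(t)/\delta\ge\delta^{-c(\kappa)}\qquad\text{for }(1-\kappa)t_-\le t\le(1-\kappa)t_+.
\end{equation}

Fix $t\in[t_-,t_+]$, and map $\DD$ conformally onto $\Omega$ with $0\mapsto\gamma(t)$. By Koebe's theorems, the image of $(1-u)\DD$ is at distance at least $c\,d(t)u^2$ from $\partial\Omega$. So it lies in $\Omega_\delta$ for $u=C(\delta/d(t))^{1/2}$. The ratio of the hyperbolic metrics of $\Omega_\delta$ and $\Omega$ at $\gamma(t)$ is therefore between $1$ and $1+C(\delta/d(t))^{1/2}$; when $u\ge1/2$ this follows directly from \eqref{eqkoebe}. Since also $d_{\Omega_\delta}\ge d_\Omega$, Lemma \ref{lemaxis} applies to $\gamma$ on $[t_-,t_+]$ with
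\[M=C+C\int_{t_-}^{t_+}(\delta/d(t))^{1/2}\,dt.\]
By \eqref{eqfar}, $M=o(\ell_\delta)$. The lemma gives $\ell=\ell_\delta+o(\ell_\delta)$ and $r(t-t_-)\ge e^{-CM}d(t)/\delta$. Using \eqref{eqfar} again, we get $\cE=o(\ell_\delta)$. If $d(t)\asymp e^{-\Theta|t|/\pi}$ at each end, the same bounds give $M=O(1)$, $\ell=\ell_\delta+O(1)$ and $\cE=O(1)$. The claims now follow from Theorem \ref{thmmain}.
\end{proof}

In the last two proofs we use Dirichlet's principle: the extremal distance $L$ is the minimum of $\int_D|\nabla v|^2$ over functions $v$ equal to $0$ on one side of $Q$ and to $1$ on the other.

\begin{proof}[Proof of Proposition \ref{propwedge}]
For large $n$, the sites of the wedge with $x\le n+1$ form a lattice domain. Let $A$ be the middle third of a lower edge of the hexagon at $0$, and let $B$ be the right end of the domain. This defines a quad $Q_n$ with $T(Q_n)=T_n^\omega$. Note that $I_n\to\infty$, since $\omega(x)=o(x)$.

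Fix a large $x_0$. For $x_0\le x\le n-2$, the sides are joined by a vertical segment of length $\omega(x)+O(1)$. By the Cauchy--Schwarz inequality on these segments, $L\ge(1-o(1))I_n$. For the upper bound, use the function $\min\{1,\max(y,0)/(\omega(x)-3)\}$ on $\{x\ge x_0\}$, with a fixed admissible Lipschitz extension to the rest of the domain. Since $\omega'\to0$, its energy is $(1+o(1))I_n$. Thus $\ell\sim\pi I_n$.

Fix $M$. If $r(j)\le M$, then by \eqref{eqcut} the point $\varphi(ie^j)$ lies in a bounded part of the wedge that does not depend on $n$. These points are uniformly separated, so the number of such integers $j$ is bounded in $n$. As $M$ is arbitrary, $\cE=o(\ell)$. Theorem \ref{thmmain}(i) gives the limits of the mean and the variance.

Chebyshev's inequality and the Borel--Cantelli lemma give almost sure convergence along a subsequence with $I_{n_k}\sim k^2$. Since $T_n^\omega$ is nondecreasing in $n$, the whole sequence converges almost surely.
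\end{proof}

\begin{proof}[Proof of Proposition \ref{propsharp}]
Let $D$ be a parallelogram of $k$ rows of $n$ hexagons, with $n$ much larger than $k$, and let $A$ and $B$ be its short ends. Form $\tilde D$ by adding every second hexagon of the next row, along the middle half of the upper side. An added hexagon has only two neighbors in $\tilde D$, and they are adjacent to each other. So the quads $Q=(D;A,B)$ and $\tilde Q=(\tilde D;A,B)$ have the same passage time. Both have width of order $k$, and their extremal distances $L$ and $\tilde L$ are of order $n/k$.

Let $v$ and $\tilde v$ be the two minimizers, equal to $0$ on the lower side and to $1$ on the upper side. Extend $v$ by $1$ to the added hexagons, which makes it admissible for $\tilde Q$. Since $\tilde v$ is the minimizer,
\[L-\tilde L=\int_{\tilde D}|\nabla(v-\tilde v)|^2\ge\int_{\tilde D\setminus D}|\nabla\tilde v|^2.\]
The function $1-\tilde v$ dominates the harmonic measure of the lower side. By the gambler's ruin estimate, it is at least $c/k$ within distance $1/4$ of the center of each added hexagon. It vanishes on four edges of that hexagon. By Poincar\'e's inequality, each added hexagon contributes at least $c/k^2$ to the last integral, so $L-\tilde L\ge cn/k^2$. For large $n$, the values of $\ell$ for the two quads thus differ by at least $c\ell/k$. Their mean passage times are equal, so one of them satisfies $|ET-\mu\ell|\ge c\ell/k$.
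\end{proof}

\end{document}
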